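\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}

\title{Cost Allocation for Set Covering:\\ Group-Strategyproofness and the Price of Happiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study cost allocation for set covering when each player's value for being covered is private and coalitions can misreport.
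Group-strategyproof mechanisms are usually built from cross-monotonic allocations.
In the worst case these recover only an $O(1/k)$ fraction of the cost, where $k$ is the size of the largest set.
We show that this barrier is not inherent.
Every set covering instance, and indeed every monotone subadditive cost function, admits a group-strategyproof mechanism that recovers at least a quarter of the cost and charges no player more than its stand-alone cost.
A polynomial-time variant collects at least a quarter of what the happy nucleolus allocates.

Such a mechanism cannot keep all coalitions happy.
We prove that group-strategyproofness and group rationality together limit the recovered fraction to $(2+\epsilon)/k$, essentially twice what posted prices achieve.
We determine the whole trade-off with approximate group rationality up to a constant factor.
For vertex cover in graphs with $N$ vertices, the best fraction is $\Theta(1/\sqrt N)$.
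Finally, group-strategyproofness alone forces a ratio of $\Omega(k^{1/3}/\log k)$ for the social cost.
None of these lower bounds assumes cross-monotonicity or limits the running time.
\end{abstract}

\section{Introduction}

A provider serves a finite set $P$ of players by buying sets from a family $\Tscr\subseteq 2^P$, whose union is $P$, at costs $c(T)\ge 0$.
For $S\subseteq P$, let $\cov(S)$ be the cost of a cheapest subfamily whose union contains $S$.
Let $\LP(S)$ be the cost of a cheapest fractional cover of $S$.
Throughout, $n=|P|$, all sets in $\Tscr$ have at most $k$ elements, and $H_k=1+\frac12+\dots+\frac1k$.

The provider wants to pass its cost on to the players it serves.
Given payments $y\ge0$, a coalition $X$ is \emph{happy} if $y(X):=\sum_{p\in X}y_p\le\cov(X)$, and $y$ is \emph{group rational} if all coalitions are happy.
The most that can be collected from $S$ in this way is $\LP(S)$ \cite{DIN}, which is at least $\cov(S)/H_k$ \cite{Chv}.
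Blauth, Ellerbrock, Traub, and Vygen \cite{BETV} singled out a canonical allocation of this amount, the \emph{happy nucleolus}, and showed how to compute it in polynomial time.

This presumes that we know whom to serve.
One of the routing examples in \cite{BETV} allows customers to be dropped against a penalty, and the penalties are part of the input.
Often, however, only the customer knows what the service is worth, and the provider has to ask.
Coalitions that can compare their bill with the cost of serving themselves can also coordinate their answers.

Figure~\ref{fig:example} shows that the happy nucleolus does not withstand this.
The arrival of one player helps a second player and hurts a third.
If the newcomer is indifferent, it can do a favor to either of them, and no rule for deciding whom to serve prevents both manipulations.
We ask how much of the cost can be allocated when manipulation by coalitions must be ruled out, and whether all coalitions can then remain happy.

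\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=1.1]
\foreach \s/\pa/\pb/\pc in {0/{$\frac12$}/{$\frac12$}/{dropped},6.5/{$1$}/{$0$}/{$1$}}{
\begin{scope}[xshift=\s cm]
\node[circle,draw,inner sep=2pt,minimum size=15pt] at (0,0) {a};
\node[circle,draw,inner sep=2pt,minimum size=15pt] at (1.6,0) {b};
\node[circle,draw,inner sep=2pt,minimum size=15pt] at (3.2,0) {c};
\draw[blue] (0.8,0) ellipse (1.3 and 0.5);
\draw[red!80!black] (2.4,0) ellipse (1.3 and 0.5);
\node at (0,-0.85) {\pa};
\node at (1.6,-0.85) {\pb};
\node at (3.2,-0.85) {\pc};
\end{scope}}
\end{tikzpicture}
\caption{\small Two sets of cost 1, and the happy nucleolus when c is dropped (left) or served (right).
Suppose that a and b value the service at 2, and c values it at 1.
Then c has utility 0 in both outcomes.
On the left, c can overstate its value to help b.
On the right, c can withdraw to help a.\label{fig:example}}
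\end{figure}

\subsection{Group-strategyproof mechanisms}

We use the standard model \cite{MS,PV}.
Each player $p$ has a private value $v_p\in\R$ for being served. A negative value means that $p$ does not want the service.

\begin{definition}[mechanism]
A \emph{mechanism} maps each vector $b\in\R^P$ of bids to a set $S(b)\subseteq P$ of served players and to payments $y(b)\in\R^P_{\ge0}$, subject to two conditions.
\begin{itemize}
\item Players outside $S(b)$ pay nothing, and each $p\in S(b)$ pays at most $b_p$.
\item Each player has a bid with which it is served, whatever the others bid.
\end{itemize}
The \emph{utility} of $p$ is $v_p-y_p(b)$ if $p\in S(b)$, and $0$ otherwise.
\end{definition}

In particular, a player can always refuse the service by bidding a negative amount.

\begin{definition}[group-strategyproof]
A mechanism is \emph{group-strategyproof} if the following holds for all values $v$, all $C\subseteq P$, and all bids $b$ that agree with $v$ outside $C$.
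If no member of $C$ has less utility under $b$ than under the truthful bids $v$, then no member of $C$ has more.
\end{definition}

The variant that only rules out deviations in which \emph{all} members of $C$ gain is called \emph{weak} group-strategyproofness.

\begin{definition}[recovery and happiness]
A mechanism for a set covering instance \emph{recovers} a fraction $\alpha$ if, for all bids, the served set $S$ and the payments $y$ satisfy
\[
\alpha\cdot\cov(S)\ \le\ y(P)\ \le\ \cov(S)\enspace.
\]
It is \emph{$\gamma$-happy} if always $y(X)\le\gamma\cdot\cov(X)$ for all $X\subseteq P$. It is \emph{group rational} if it is $1$-happy, and \emph{individually rational} if always $y_p\le\cov(\{p\})$ for all $p\in P$.
\end{definition}

Posted prices give a baseline.

\begin{proposition}\label{prop:posted}
Every set covering instance has a group-strategyproof and group rational mechanism that recovers a fraction $1/k$.
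\end{proposition}

\begin{proof}
Offer each player $p$ the price $\cov(\{p\})/k$, and serve $p$ if its bid is at least this price.
No bid influences any price, so the mechanism is group-strategyproof.
Each $T\in\Tscr$ pays at most $|T|\cdot c(T)/k\le c(T)$. Summing over a cheapest cover of a coalition gives group rationality.
Finally, $\sum_{p\in S}\cov(\{p\})\ge\cov(S)$.
\end{proof}

The choice of the served set matters too.
The \emph{social cost} of serving $S$ is $\cov(S)+\sum_{p\notin S}\max\{v_p,0\}$ \cite{RS}. This is the cost of the cover plus the dropping penalties.
A mechanism is \emph{$\beta$-efficient} if, for all $v\in\R^P$, truthful bidding leads to a social cost of at most $\beta$ times the minimum.

\subsection{Related work}

The standard construction of group-strategyproof mechanisms is due to Moulin and Shenker \cite{Mou,MS}; see \cite{JM} for a survey.
It needs a \emph{cross-monotonic} rule, under which no player's share increases when the served set grows.
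Immorlica, Mahdian, and Mirrokni \cite{IMM} showed that such rules can recover only $O(1/k)$ for set covering, and only a polynomially small fraction for vertex cover.
They extended these bounds to group-strategyproof mechanisms under extra assumptions, such as a particular way of breaking ties.
They also observed that the problem degenerates if players cannot refuse the service, because one player can then be charged for everybody.

Later work took two routes.
The first weakens the incentive requirement.
Devanur, Mihail, and Vazirani \cite{DMV} gave a strategyproof mechanism for set covering that loses a logarithmic factor.
Mehta, Roughgarden, and Sundararajan \cite{MRS} showed that it is weakly group-strategyproof and approximates the social cost within a logarithmic factor.
Weakly group-strategyproof mechanisms for general subadditive costs appear in \cite{BMS}.

The second route keeps group-strategyproofness and gives up cross-monotonicity.
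The closest predecessor of our mechanism is due to Bleischwitz, Monien, Schoppmann, and Tiemann \cite{BMST}.
They used two prices and a fixed order of the players to beat cross-monotonic rules by a constant factor when the cost depends only on the number of served players.
We borrow both ingredients.
Pountourakis and Vidali \cite{PV} characterized all group-strategyproof mechanisms. They also gave cost functions for which every such mechanism performs arbitrarily badly, but these functions do not arise from set covering.

To our knowledge, it has remained open whether group-strategyproof mechanisms can overcome the bounds of \cite{IMM} for set covering or vertex cover.
Further work on computing the nucleolus, such as \cite{EE}, takes the set of served players as given.

\subsection{Main results}

Our first result holds far beyond set covering.
A function $f:2^P\to\R_{\ge0}$ is \emph{monotone} if $f(X)\le f(Y)$ whenever $X\subseteq Y$, and \emph{subadditive} if $f(X\cup Y)\le f(X)+f(Y)$ for all $X,Y$.

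\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $f:2^P\to\R_{\ge0}$ be monotone and subadditive with $f(\emptyset)=0$, and let $s_{\max}=\max_{p\in P}f(\{p\})$.
There is a group-strategyproof mechanism in which each player $p$ pays either $0$ or $f(\{p\})$, and the served set $S$ and the payments $y$ always satisfy
\[
\max\left\{\tfrac14f(S),\ \tfrac12f(S)-s_{\max}\right\}\ \le\ y(P)\ \le\ f(S)\enspace.
\]
The mechanism runs in polynomial time, given an oracle for $f$.
\end{restatable}

\begin{restatable}{corollary}{maincor}\label{cor:main}
Every set covering instance has a group-strategyproof and individually rational mechanism that recovers a fraction $1/4$.
It also has a polynomial-time group-strategyproof and individually rational mechanism that always collects between $\LP(S)/4$ and $\LP(S)$ from the served set $S$.
\end{restatable}

We prove both statements in Section~\ref{sec:two}.
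The polynomial-time mechanism thus collects at least a quarter of what the happy nucleolus would allocate to $S$.
Unlike the happy nucleolus, these mechanisms can overcharge coalitions.
Section~\ref{sec:happy} shows that this is unavoidable and determines by how much.

\begin{restatable}{theorem}{happythm}\label{thm:happy}
Let $k\ge2$ and $1\le\gamma\le k$.
\begin{enumerate}
\item[(a)] Every instance with sets of size at most $k$ has a $\gamma$-happy group-strategyproof mechanism that recovers a fraction $\gamma/(4k)$.
\item[(b)] For every $\epsilon>0$ there is such an instance, with unit costs, for which no $\gamma$-happy group-strategyproof mechanism recovers a fraction larger than $(2+\epsilon)\gamma/k$.
\end{enumerate}
\end{restatable}

So for $\gamma=1$, posted prices are optimal up to a factor of $2$.
The loss is already polynomial for unweighted vertex cover, where the players are the edges of a simple graph, and the edges at each vertex form a set of cost $1$.

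\begin{restatable}{theorem}{vcthm}\label{thm:vc}
For vertex cover in graphs with $N$ vertices, the best fraction that group rational and group-strategyproof mechanisms can guarantee to recover is $\Theta(1/\sqrt N)$.
\end{restatable}

For vertex cover, a constant fraction can therefore be recovered under either requirement alone, but not under both.
Our last result needs no assumption on the amount collected. It is proved in Section~\ref{sec:social}.

\begin{restatable}{theorem}{socialthm}\label{thm:social}
For every $k\ge2$ there is an instance with unit costs and sets of size at most $k$ for which every $\beta$-efficient group-strategyproof mechanism has $\beta=\Omega(k^{1/3}/\log k)$.
\end{restatable}

Under weak group-strategyproofness, a factor of $H_k$ suffices for both group rational recovery and efficiency (see Section~\ref{sec:social}).
So indifferent players, who make the only difference between the two notions, turn a loss that is logarithmic in $k$ into a polynomial one.

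We leave two questions open.
We do not know the best constant in Theorem~\ref{thm:main}.
Moreover, the instances in Theorem~\ref{thm:social} have exponentially many players in $k$, so that theorem does not exclude a ratio that is polylogarithmic in $n$.

\section{Two prices suffice}\label{sec:two}

We first describe a family of group-strategyproof mechanisms, and then pick one that recovers enough.
In this section $P=\{1,\dots,n\}$, and $[i,j]$ denotes the possibly empty set $\{i,\dots,j\}$.

\subsection{Threshold mechanisms}

Fix prices $s_1,\dots,s_n\ge0$ and monotone functions $\kappa,f:2^P\to\R_{\ge0}$ with $\kappa(\emptyset)=0$.
Think of $\kappa(X)$ as the credit that the players in $X$ create by paying their prices.
Given bids $b$, let
\[
W:=\{p: b_p\ge s_p\}\qquad\text{and}\qquad Z:=\{p:b_p>0\}\enspace.
\]
Call an index $i\in P$ \emph{critical} if
\begin{equation}\label{eq:critical}
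\kappa\big(W\cap[1,i-1]\big)\ \le\ f\big(Z\cap[i+1,n]\big)\enspace.
\end{equation}
The index $1$ is always critical. Let $g$ be the largest critical index.
The \emph{threshold mechanism} serves each $p\in W\cap[1,g]$ at price $s_p$, and each $p\in Z\cap[g+1,n]$ for free.
It serves nobody else.
No served player pays more than its bid, and every bid above $s_p$ guarantees service to $p$. So this is a mechanism.

A paying player can only move the threshold $g$ to the left, which helps others.
A player who is served for free can only move it to the right, which hurts others.
This is why an indifferent player is served at price $s_p$ but is not served for free.
It is also important that player $i$ appears on neither side of \eqref{eq:critical}.

\begin{lemma}\label{lem:gsp}
Every threshold mechanism is group-strategyproof.
\end{lemma}

\begin{proof}
Let $W,Z,g$ belong to the truthful bids $v$.
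Let $W',Z',g'$ belong to bids $b$ that agree with $v$ outside a coalition $C$, and assume that no member of $C$ has less utility under $b$.

We claim that $g'\ge g$. Suppose that $g'<g$.

Each $p\in W'\cap[1,g']$ pays $s_p$ under $b$.
If $p\in C$, then $v_p-s_p$ is at least the truthful utility of $p$, which is nonnegative. If $p\notin C$, then $v_p=b_p\ge s_p$.
In both cases $p\in W$. Hence
\[
W'\cap[1,g']\ \subseteq\ W\cap[1,g-1]\enspace.
\]

Each $p\in Z\cap[g+1,n]$ has truthful utility $v_p>0$.
If $p\in C$, then $p$ must also be served under $b$, and since $p>g'$ this means $p\in Z'$. If $p\notin C$, then $b_p=v_p>0$.
Using $g+1\ge g'+2$, we get
\[
Z\cap[g+1,n]\ \subseteq\ Z'\cap[g'+2,n]\enspace.
\]

By monotonicity, and because $g$ is critical for $v$,
\[
\kappa\big(W'\cap[1,g']\big)\ \le\ \kappa\big(W\cap[1,g-1]\big)\ \le\ f\big(Z\cap[g+1,n]\big)\ \le\ f\big(Z'\cap[g'+2,n]\big)\enspace.
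\]
So $g'+1$ is critical for $b$, contradicting the choice of $g'$. This proves the claim.

Let $t_p=s_p$ for $p\le g$ and $t_p=0$ for $p>g$, and define $t'_p$ in the same way from $g'$.
The claim gives $t'_p\ge t_p$ for all $p$.
The truthful utility of $p$ is exactly $\max\{0,v_p-t_p\}$, and its utility under $b$ is at most $\max\{0,v_p-t'_p\}$.
Hence nobody gains.
\end{proof}

\subsection{Recovering a constant fraction}

\mainthm*

\begin{proof}
Put $s_p:=f(\{p\})$, and number the players so that $s_1\ge\dots\ge s_n$.
Let $\kappa(\emptyset):=0$, and for nonempty $X$ let
\[
\kappa(X)\ :=\ s(X)+\max_{p\in X}s_p\enspace.
\]
The resulting threshold mechanism is group-strategyproof by Lemma~\ref{lem:gsp}.
Fix any bids, and write $A=W\cap[1,g]$ and $B=Z\cap[g+1,n]$.
Then $S=A\cup B$ and $y(P)=s(A)$.

We first show $s(A)\le f(S)$.
For $|A|\le1$ this follows from monotonicity.
Otherwise let $\ell$ be the last player in $A$. Then $s_\ell$ is at most the price of any other player in $A$, and $A\setminus\{\ell\}\subseteq W\cap[1,g-1]$.
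Since $g$ is critical,
\[
s(A)\ \le\ \kappa(A\setminus\{\ell\})\ \le\ \kappa\big(W\cap[1,g-1]\big)\ \le\ f(B)\ \le\ f(S)\enspace.
\]

We turn to the lower bound.
If $g=n$, then $S=A$, and subadditivity gives $f(S)\le s(A)$.
Otherwise $g+1$ is not critical, that is, $f(Z\cap[g+2,n])<\kappa(A)$.
In particular $A\ne\emptyset$.
Let $\sigma=\max_{p\in A}s_p$, and note that $s_{g+1}\le\sigma$.
By monotonicity and subadditivity,
\[
f(S)\ \le\ s(A)+s_{g+1}+f\big(Z\cap[g+2,n]\big)\ <\ s(A)+\sigma+\kappa(A)\ =\ 2s(A)+2\sigma\enspace.
\]
The two lower bounds follow from $\sigma\le s(A)$ and $\sigma\le s_{\max}$.

Finally, the mechanism evaluates $f$ only on the $n$ singletons and on the $n$ sets in \eqref{eq:critical}.
\end{proof}

Service at price zero is not essential.
Let $0<\epsilon<1$ and $z_p=\epsilon f(\{p\})/n$.
Run the mechanism for $(1-\epsilon)f$ on the bids $b-z$, and add $z_p$ to the payment of each served player $p$.
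This only shifts the values, so it preserves group-strategyproofness.
The total payment lies between $(1-\epsilon)f(S)/4$ and $f(S)$, and every served player with $f(\{p\})>0$ pays a positive amount.

\subsection{Computing the mechanism for set covering}

\maincor*

\begin{proof}
Both $\cov$ and $\LP$ vanish on the empty set.
They are monotone because a cover of a set also covers its subsets, and subadditive because covers can be added.
They agree on singletons.
Apply Theorem~\ref{thm:main} with $f=\cov$ for the first statement and with $f=\LP$ for the second.
\end{proof}

The greedy algorithm finds a cover of $S$ of cost at most $H_k\cdot\LP(S)$ \cite{Chv}.
So in polynomial time we can serve $S$ and collect at least a $1/(4H_k)$ fraction of the cost actually incurred.
For vertex cover, rounding the linear program loses a factor of $2$, and the fraction is $1/8$.

\section{Optimality of posted prices for happy mechanisms}\label{sec:happy}

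Our lower bounds combine the averaging method of \cite{IMM} with a consequence of the characterization in \cite{PV}.
Cross-monotonicity lets one test each player in a small set of its own.
Without it, each player must be tested in the presence of all the other players whose payments we want to bound. The main work is to keep the tested player unrecognizable in that company.

\subsection{Outcomes that are cheapest for everybody}

We use the following result. Part (b) is the first of the three conditions that Pountourakis and Vidali call \emph{fence monotonicity}.

\begin{theorem}[\cite{PV}]\label{thm:pv}
For every group-strategyproof mechanism there are numbers $\xi(p,S)\ge0$, for $p\in S\subseteq P$, with the following properties.
\begin{enumerate}
\item[(a)] Whenever the served set is $S$, each $p\in S$ pays $\xi(p,S)$.
\item[(b)] For all $L\subseteq U\subseteq P$ there is a set $S$ with $L\subseteq S\subseteq U$ such that, for every $p\in S$,
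\[
\xi(p,S)\ =\ \min\big\{\xi(p,S')\ :\ L\cup\{p\}\subseteq S'\subseteq U\big\}\enspace.
\]
\end{enumerate}
\end{theorem}

We need (b) only for $p\in L$.
Fix a number $\Lambda$ that exceeds all $\xi(p,S)$ by more than $1$.
A player who bids $\Lambda$ is always served. Otherwise a player of value $\Lambda$ would gain by using the bid that guarantees service.
So every set $S$ is the outcome of some bids, namely $\Lambda$ on $S$ and $-1$ elsewhere.
Guarantees on recovery and happiness therefore apply to $\xi(\cdot,S)$ for every $S$.

\begin{definition}[hiding configuration]
A \emph{hiding configuration} consists of random distinct players $a_1,\dots,a_K$, a random set $Y$ disjoint from $L:=\{a_1,\dots,a_K\}$, and random sets $T_1,\dots,T_K$ with $a_j\in T_j\subseteq Y\cup\{a_j\}$.
We require for each $j$ that, conditioned on the pair of sets $(L\setminus\{a_j\},\,T_j)$, the player $a_j$ is uniformly distributed in $T_j$.
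\end{definition}

\begin{lemma}\label{lem:hiding}
Suppose that a $\gamma$-happy group-strategyproof mechanism recovers a fraction $\alpha$. Then every hiding configuration satisfies
\[
\alpha\cdot\E[\cov(L)]\ \le\ \gamma\cdot\E[\cov(Y)]+\gamma\sum_{j=1}^K\E\left[\frac{\cov(T_j)}{|T_j|}\right]\enspace.
\]
\end{lemma}

\begin{proof}
For each realization, let $S$ be the set from Theorem~\ref{thm:pv}(b) for $L$ and $U=L\cup Y$.
Then $\xi(a_j,S)\le\xi(a_j,L\cup T_j)$ for all $j$.
The players in $S\setminus L\subseteq Y$ pay at most $\gamma\cdot\cov(Y)$ together. Thus
\[
\alpha\cdot\cov(L)\ \le\ \alpha\cdot\cov(S)\ \le\ \gamma\cdot\cov(Y)+\sum_{j=1}^K\xi(a_j,L\cup T_j)\enspace.
\]
The set $L\cup T_j$ is determined by the pair $(L\setminus\{a_j\},T_j)$.
Conditioned on this pair, the expectation of $\xi(a_j,L\cup T_j)$ is therefore the average of $\xi(p,L\cup T_j)$ over $p\in T_j$.
This average is at most $\gamma\cdot\cov(T_j)/|T_j|$. Taking expectations completes the proof.
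\end{proof}

\subsection{Hiding a player in a clique}\label{sec:clique}

Let $K,J\ge1$ and $m\ge2$ be integers, and put $I=\{1,\dots,K+J\}$.
The players are all pairs $(i,\varphi)$ with an \emph{index} $i\in I$ and a function $\varphi:I\to\mathbb Z_m$.
Two players $(i,\varphi)$ and $(j,\psi)$ are \emph{adjacent} if $i\ne j$ and $\varphi(j)+\psi(i)=0$.
This is a variant of the valuation graphs used to extend partial automorphisms \cite{HKN}.
Let $\Tscr$ consist of all nonempty cliques with at most $k$ players, each of cost $1$.

We draw players $a_1,\dots,a_K,z_1,\dots,z_J$ as follows.
First we assign the $K+J$ indices to them by a uniformly random bijection.
Then we draw their functions. For each pair of these players, consider the two entries whose sum decides whether they are adjacent.
If both players belong to $Y:=\{z_1,\dots,z_J\}$, we draw these two entries uniformly subject to having sum zero. Otherwise we draw them uniformly from $\mathbb Z_m^2$.
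The entry of each player at its own index is uniform as well.
Different pairs use different entries, and all these choices are independent.
Finally, let $T_j$ consist of $a_j$ and its neighbors in $Y$.

\begin{lemma}\label{lem:clique}
This is a hiding configuration. Moreover,
\begin{enumerate}
\item[(a)] $Y$ and all $T_j$ are cliques;
\item[(b)] the pairs of players in $L$ are adjacent independently, each with probability $1/m$;
\item[(c)] $\E[1/|T_j|]\le m/(J+1)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (b) are immediate.
The number $|T_j|-1$ is binomially distributed with parameters $J$ and $1/m$. Hence
\[
\E\left[\frac1{|T_j|}\right]\ =\ \frac{m}{J+1}\left(1-\left(1-\frac1m\right)^{J+1}\right)\enspace,
\]
which gives (c).

For the hiding property, fix $j$, and condition on the set of positions $\ell$ for which $z_\ell$ is adjacent to $a_j$.
We describe the conditional distribution of the players in $L\cup T_j$.
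Their indices are distinct and uniformly random.
For each pair inside $T_j$, the two entries are uniform subject to having sum zero.
For each pair with a member in $L\setminus\{a_j\}$, both entries are uniform.
For a pair with one member in $T_j$ and one in $Y\setminus T_j$, the sum is conditioned to be zero or to be nonzero. In either case the entry of the member of $T_j$ is uniform.
Different pairs remain independent.

So the functions of the players in $L\cup T_j$ are uniformly distributed subject only to $T_j$ being a clique.
This distribution is invariant under permuting the members of $T_j$.
Given the sets $L\setminus\{a_j\}$ and $T_j$, each member of $T_j$ is therefore equally likely to be $a_j$.
This holds for every set of positions on which we conditioned, so it also holds without that conditioning.
\end{proof}

\subsection{The trade-off between happiness and recovery}

\happythm*

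\begin{proof}
\textbf{(a):} Apply Theorem~\ref{thm:main} with $f=\frac\gamma k\cov$.
The mechanism recovers a fraction $\gamma/(4k)$.
Each $p\in T\in\Tscr$ pays at most $\frac\gamma k c(T)$, so $T$ pays at most $\gamma\cdot c(T)$.
Summing over a cheapest cover of a coalition shows that the mechanism is $\gamma$-happy.

\smallskip\noindent\textbf{(b):} Let $t\ge2$ be an integer, and use the instance of Section~\ref{sec:clique} with $m=t^5$, $J=t^6$, and $K=t^7$.
Every clique $X$ satisfies $\cov(X)\le|X|/k+1$.
By Lemma~\ref{lem:clique},
\[
\E\left[\frac{\cov(T_j)}{|T_j|}\right]\ \le\ \frac1k+\frac1t
\qquad\text{and}\qquad
\cov(Y)\ \le\ \frac Jk+1\ \le\ \frac{2K}{t}\enspace.
\]

Let $\tau$ be the number of triangles within $L$.
At least $K-3\tau$ players of $L$ lie in none of these triangles, and every clique contains at most two such players.
Hence $\cov(L)\ge(K-3\tau)/2$.
Since $\E[3\tau]\le K^3/(2m^3)\le K/t$, we obtain
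\[
\E[\cov(L)]\ \ge\ \frac K2\left(1-\frac1t\right)\enspace.
\]
By Lemma~\ref{lem:hiding}, any fraction $\alpha$ that is recovered satisfies
\[
\alpha\ \le\ \frac{2\gamma}{1-1/t}\left(\frac1k+\frac3t\right)\enspace.
\]
For large $t$ this is at most $(2+\epsilon)\gamma/k$.
\end{proof}

\subsection{Vertex cover}

The instances above are large.
For vertex cover a small one suffices. It uses a matching attached to a few hubs, as does the bound for cross-monotonic rules in \cite{IMM}.
The positive part of the following theorem is also in the spirit of \cite{IMM}; we include a proof for completeness.

\vcthm*

\begin{proof}
Take the complete graph on $N\ge4$ vertices, and let $h=\lfloor\sqrt N\rfloor$ and $K=\lfloor(N-h)/2\rfloor$.
Choose distinct vertices $u_1,\dots,u_K,w_1,\dots,w_K,z_1,\dots,z_h$ uniformly at random.
Let $a_j$ be the edge $u_jw_j$, let $Y$ consist of all edges $u_jz_\ell$, and let $T_j=\{u_jw_j,u_jz_1,\dots,u_jz_h\}$.
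Permuting the roles of $w_j,z_1,\dots,z_h$ preserves the distribution and changes neither $L\setminus\{a_j\}$ nor $T_j$.
So this is a hiding configuration.
We have $\cov(L)=K$, $\cov(Y)\le h$, and $\cov(T_j)=1$.
Lemma~\ref{lem:hiding} with $\gamma=1$ gives
\[
\alpha\ \le\ \frac hK+\frac1{h+1}\ =\ O(1/\sqrt N)\enspace.
\]

Conversely, consider any graph with $N$ vertices.
If $S$ is served, charge each edge in $S$ the amount $1/d$, where $d$ is the larger of the degrees of its endpoints in $S$.
These shares are cross-monotonic, so they yield a group-strategyproof mechanism \cite{MS}.
The edges at each vertex pay at most $1$ together, so the mechanism is group rational.

Let $M$ be a maximal matching in $S$. Then $\cov(S)\le2|M|$.
For each edge in $M$, select an endpoint of larger degree, and let $d$ be that degree.
The edges at this endpoint pay at least
\[
\frac1d+\frac{d-1}N\ \ge\ \frac2{\sqrt N}-\frac1N\ \ge\ \frac1{\sqrt N}\enspace.
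\]
Every edge meets at most two selected vertices.
So the total payment is at least $|M|/(2\sqrt N)\ge\cov(S)/(4\sqrt N)$.
\end{proof}

\section{Lower bound for the social cost}\label{sec:social}

For comparison, recall the greedy mechanism of \cite{DMV}, which is weakly group-strategyproof \cite{MRS}.
It raises a common price for all remaining players, starting at $0$, and drops players whose bid is exceeded.
It buys a set as soon as the remaining players in that set can pay for it, and serves them at the current price.

Let $t_p$ be the price at which $p$ is served or dropped. Then $t_p\le\max\{v_p,0\}$, and the social cost is at most $t(P)$.
The $r$-th largest value $t_p$ in a set $T$ is at most $c(T)/r$, so $t(X)\le H_k\cdot\cov(X)$ for every coalition $X$.
Hence this mechanism is $H_k$-efficient.
If we run it with all costs divided by $H_k$, it is group rational and recovers a fraction $1/H_k$.

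Theorem~\ref{thm:happy} shows that the second guarantee has no group-strategyproof counterpart. We now show the same for the first.
Efficiency forces a low price on a player who is hidden in a large clique.
By Theorem~\ref{thm:pv}, many such players get their low prices at the same time, and then the mechanism serves them although their values are tiny.

\socialthm*

\begin{proof}
Use the instance and the configuration of Section~\ref{sec:clique} with $m=2$, $J=k-1$, and $K=\lceil k^{1/3}\rceil$.
Then $Y$ and all $T_j$ belong to $\Tscr$.
Consider a $\beta$-efficient group-strategyproof mechanism, with $\xi$ and $\Lambda$ as in Section~\ref{sec:happy}.

\smallskip\noindent\textbf{Hidden players have low prices.}
For disjoint sets $B,T\subseteq P$ and $p\in T$, let
\[
\pi(p,B,T)\ :=\ \min\big\{\xi(p,S): B\cup\{p\}\subseteq S\subseteq B\cup T\big\}\enspace.
\]
Let $\pi_r$ be the $r$-th largest of these numbers, and let $0<x<\pi_r$.
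Give value $\Lambda$ to the players in $B$, value $x$ to those in $T$, and value $-1$ to all others.
The served set lies between $B$ and $B\cup T$.
At least $r$ players of $T$ would pay more than $x$ in any such set, so they are not served.
The social cost is thus at least $rx$, whereas serving $B\cup T$ has social cost $\cov(B\cup T)$.
It follows that $\pi_r\le\beta\cdot\cov(B\cup T)/r$.

Apply this to $B=L\setminus\{a_j\}$ and $T=T_j$, for which $\cov(B\cup T)\le K$ and $|T|\le k$.
We get $\sum_{p\in T}\pi(p,B,T)\le\beta KH_k$.
The hiding property and Lemma~\ref{lem:clique}(c) yield
\[
\E\big[\pi(a_j,L\setminus\{a_j\},T_j)\big]\ \le\ \frac{2\beta KH_k}{k}\enspace.
\]
For each realization, let $S$ be the set from Theorem~\ref{thm:pv}(b) for $L$ and $U=L\cup Y$.
Then $\xi(a_j,S)\le\pi(a_j,L\setminus\{a_j\},T_j)$ for all $j$, and so
\begin{equation}\label{eq:low}
\E\Big[\sum_{a\in L}\xi(a,S)\Big]\ \le\ \frac{2\beta K^2H_k}{k}\enspace.
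\end{equation}

\smallskip\noindent\textbf{They are served even if their values are low.}
Fix a realization.
Let $v_a=\xi(a,S)+1/K$ for $a\in L$, let $v_p=\Lambda$ for $p\in S\setminus L$, and let $v_p=-1$ otherwise.
We claim that the bids $v$ lead to the served set $S$.

Start from the bids $\Lambda$ on $S$ and $-1$ elsewhere, which lead to $S$, and lower the bids in $L$ one at a time.
Suppose that the current bids $b$ lead to $S$, and that $b'$ arises by lowering the bid of $a\in L$ to $v_a$.
If the true values are $b'$, then $a$ can obtain utility $1/K$ by bidding $\Lambda$. So $a$ is served under $b'$ and pays at most $\xi(a,S)$.
If the true values are $b$, then $a$ must not gain by bidding $v_a$. So it pays exactly $\xi(a,S)$.

Now let the true values be $b'$, and let $p\in S\setminus\{a\}$.
The coalition $\{a,p\}$ can deviate to $b$. This leaves the utility of $a$ unchanged and gives $p$ positive utility.
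By group-strategyproofness, $p$ has positive utility under $b'$ too, and hence is served.
Players outside $S$ bid $-1$ and are not served.
So $b'$ leads to $S$, and the claim follows by induction.

For the values $v$, the mechanism therefore has social cost at least $\cov(L)$.
Serving only $S\setminus L\subseteq Y$ has social cost at most $1+\sum_{a\in L}v_a$.
Hence
\begin{equation}\label{eq:high}
\cov(L)\ \le\ \beta\Big(2+\sum_{a\in L}\xi(a,S)\Big)\enspace.
\end{equation}

\smallskip\noindent\textbf{Serving them is expensive.}
Let $w=\lceil2\log_2K\rceil+2$.
By Lemma~\ref{lem:clique}(b), the probability that $L$ contains a clique of size $w$ is at most
\[
K^w2^{-w(w-1)/2}\ =\ \big(K\cdot2^{-(w-1)/2}\big)^w\ \le\ 2^{-w/2}\ \le\ \tfrac12\enspace.
\]
Thus $\E[\cov(L)]\ge K/(2w)$.
Taking expectations in \eqref{eq:high} and using \eqref{eq:low}, we obtain
\[
\frac K{2w}\ \le\ 2\beta+\frac{2\beta^2K^2H_k}{k}\enspace.
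\]
One of the two terms on the right is at least $K/(4w)$. Consequently
\[
\beta\ \ge\ \min\left\{\frac K{8w},\ \sqrt{\frac k{8wKH_k}}\right\}\ =\ \Omega\left(\frac{k^{1/3}}{\log k}\right)\enspace.\qedhere
\]
\end{proof}

\end{document}
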